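\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{On the Gibbs property for subshifts without periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Bowen's theorem on specification and Gibbs measures has no converse. There is a subshift with no periodic points on which every potential with the Bowen property has a unique equilibrium state, and this state is Bernoulli and satisfies the upper and lower Gibbs bounds on all cylinders. More generally, every subshift is contained in a subshift with these thermodynamic properties and no new periodic points. We also construct a coded shift with the same properties and no synchronizing word. In particular, an entropy minimal bi-balanced shift need not be synchronized, which solves a problem of Hong and Kim. The proofs are based on a form of the gluing orbit property in which a thin set of continuations is discarded.
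\end{abstract}

\maketitle

\section{Introduction}

The thermodynamic formalism of hyperbolic systems rests on the possibility of gluing pieces of orbits. Bowen \cite{Bow} proved that, for an expansive homeomorphism with specification, every potential whose Birkhoff sums have bounded distortion has a unique equilibrium state. This state is a Gibbs measure, and it is a limit of weighted averages of periodic orbits. The gluing orbit property \cite{BV} asks only for bounded transition times, and for subshifts it is also called variable or weak specification. It still yields Gibbs measures, for additive and for almost additive potentials (see \cite{Feng}).

We are concerned with the converse. Let $X$ be a subshift of entropy $h$. An invariant probability measure $\mu$ is a Gibbs measure for the zero potential if there is $K\ge1$ such that
\begin{equation}\label{eq:gibbs0}
K^{-1}e^{-|u|h}\le \mu[u]\le Ke^{-|u|h}\qquad\text{for every word $u$ of $X$.}
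\end{equation}
Baker and Ghenciu \cite{BG} related these bounds to a counting property that they called balancedness. Kim \cite{Kim} showed that such a measure exists if and only if $X$ is \emph{bi-balanced}: each word can be followed, and can be preceded, by a fixed positive proportion of all words of any given length. An extension to sequences of potentials is due to Yayama \cite{Yay}. Thus \eqref{eq:gibbs0} already says that every word can be glued to many others, and the following questions arise:
\begin{enumerate}
\item does a Gibbs measure force the gluing orbit property, or at least the existence of a periodic orbit?
\item does the answer change if all H\"older potentials have Gibbs measures?
\item does it change if $X$ is assumed to be coded, so that periodic points are dense?
\end{enumerate}

For $S$-gap shifts the first question has a positive answer. Hong and Kim \cite{HK} recently extended this to all synchronized shifts: an irreducible subshift has the gluing orbit property if and only if it is bi-balanced and has a synchronizing word. They also gave examples without the gluing orbit property that are balanced on one side only, and therefore have no invariant measure satisfying \eqref{eq:gibbs0}. Their paper ends with the open problem of whether every entropy minimal bi-balanced shift is synchronized. A positive solution would have made the gluing orbit property equivalent to \eqref{eq:gibbs0} among entropy minimal subshifts.

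Uniqueness of equilibrium states is known for many subshifts without specification, but there the lower Gibbs bound is obtained only for a collection of good words; see Climenhaga and Thompson \cite{CT}. The closest work to ours is that of Pavlov \cite{Pav}, who studied subshifts defined by few forbidden words, a class considered earlier by Miller \cite{Mil}. He proved that they have a unique measure of maximal entropy, with the $K$-property and with Gibbs bounds on sets of large measure. The difficulty in the questions above is that the lower bound is required for \emph{every} word.

Here we answer the three questions in the negative, and so solve the problem of Hong and Kim. In fact, Gibbs measures for all H\"older potentials impose no restriction on the set of periodic points of a subshift.

The results are stated in Section~\ref{sec:statements}, and Section~\ref{sec:prelim} collects the definitions. In Section~\ref{sec:examples} we build the examples from two general theorems. These are proved in Sections~\ref{sec:gluing} and~\ref{sec:gibbs}. Section~\ref{sec:questions} lists some problems that remain.

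\section{Statement of the main results}\label{sec:statements}

\subsection{Gibbs measures and periodic points}

Let $A$ be a finite alphabet with at least two letters. We write $\cL(X)$ for the language of a subshift $X\subset A^{\ZZ}$. A \emph{weight} on $X$ is a function $W:\cL(X)\to(0,\infty)$, equal to $1$ on the empty word, for which there is $C\ge1$ with
\begin{equation}\label{eq:weight}
C^{-1}W(u)W(v)\le W(uv)\le C\,W(u)W(v)\qquad\text{whenever }uv\in\cL(X).
\end{equation}
Every potential with the Bowen property, and in particular every H\"older potential, defines a weight. We recall this in Subsection~\ref{subsec:weights}, together with the pressure $P(W)$ and the notion of equilibrium state. An invariant probability measure $\mu$ is a \emph{Gibbs measure} for $W$ if there is $K\ge 1$ such that
\begin{equation}\label{eq:gibbs}
K^{-1}\le \frac{\mu[u]}{W(u)\,e^{-|u|P(W)}}\le K\qquad\text{for every }u\in\cL(X).
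\end{equation}
We say that a non-empty subshift has the \emph{full Gibbs property} if every weight on it has a unique equilibrium state, and this state is a Gibbs measure and is isomorphic to a Bernoulli shift. Gibbs measures have full support, so such a subshift is topologically mixing.

\begin{maintheorem}\label{thm:A}
Let $Y\subset A^{\ZZ}$ be a subshift, possibly empty, and let $\vep>0$. There is a subshift $X$ with $Y\subset X\subset A^{\ZZ}$ such that:
\begin{enumerate}
\item $X$ has the full Gibbs property;
\item $X$ and $Y$ have the same periodic points;
\item $\htop(X)>\log \#A-\vep$.
\end{enumerate}
\end{maintheorem}

When $Y$ is empty we obtain the solution of the problem in \cite{HK}.

\begin{maincorollary}\label{cor:1}
There is a mixing, entropy minimal and bi-balanced subshift of $\{0,1\}^{\ZZ}$ with no periodic points. It is not synchronized, and none of its non-empty subshifts has the gluing orbit property.
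\end{maincorollary}

The theorem also has a geometric consequence. A compact set $\Lambda\subset\mathbb R/\ZZ$ is \emph{Ahlfors regular} of dimension $s$ if it carries a measure for which the balls of radius $r\le 1$ centered in $\Lambda$ have mass comparable to $r^s$.

\begin{maincorollary}\label{cor:2}
For every integer $b\ge2$, the map $x\mapsto bx$ of $\mathbb R/\ZZ$ has compact invariant Ahlfors regular sets, of dimension arbitrarily close to $1$, that contain no rational point.
\end{maincorollary}

\subsection{Gibbs measures on coded shifts}

Every synchronized shift is coded. The next result shows that the theorem of Hong and Kim does not extend to this larger class.

\begin{maintheorem}\label{thm:B}
There is a coded subshift of $\{0,1\}^{\ZZ}$ that has the full Gibbs property and has no synchronizing word. In particular its periodic points are dense, but it does not have the gluing orbit property.
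\end{maintheorem}

\subsection{Gluing outside thin sets}

We now describe what replaces specification in these examples. A set $\cP$ of non-empty words is \emph{$\vep$-thin} if $\sum_{y\in\cP}1/|y|\le\vep$. The \emph{mirror image} of a statement about words is obtained by reading all words from right to left.

\begin{definition}\label{def:thin}
A subshift $X$ \emph{glues outside thin sets} if the following statement and its mirror image hold. For every $\vep>0$ there is $g\ge1$ such that to each $u\in\cL(X)$ one can assign an $\vep$-thin set $\cP(u)$ with this property: if $v\in\cL(X)$ has no prefix in $\cP(u)$, then $uwv\in\cL(X)$ for some word $w$ of length $g$.
\end{definition}

\begin{definition}\label{def:flex}
A subshift $X$ is \emph{flexible} if the following statement and its mirror image hold. For every $v\in\cL(X)$ and every integer $10\le t\le|v|$, there are at least $t/2$ positions $i\le t$ such that some word of $\cL(X)$ of length $|v|$ differs from $v$ exactly at $i$.
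\end{definition}

Our subshifts are defined by forbidding a \emph{sparse sequence} of periodic words, a notion given in Definition~\ref{def:sparse}.

\begin{maintheorem}\label{thm:C}
Let $X\subset A^{\ZZ}$ be defined by forbidding the words $f_k$ of a sparse sequence. Then $\cL(X)$ is the set of all words in which no $f_k$ occurs. Moreover, $X$ is flexible and glues outside thin sets.
\end{maintheorem}

\begin{maintheorem}\label{thm:D}
A non-empty flexible subshift that glues outside thin sets has the full Gibbs property.
\end{maintheorem}

\subsection{Overview of the proof}

A periodic orbit is destroyed by forbidding one long piece of it, at a negligible cost in entropy. With infinitely many forbidden words, however, many of them may be almost complete at the end of the same word $u$. Then $u$ may have very few continuations, and the lower Gibbs bound fails. We avoid this by choosing where each forbidden word starts and ends. As a result, the numbers of letters missing from the almost complete words form a rapidly increasing sequence (Lemma~\ref{lem:separation}).

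A bridge of bounded length can therefore interrupt the most urgent of these words, one after the other. The remaining ones can only be completed if the next word starts with one of a thin set of long prefixes. This gives the gluing property in Theorem~\ref{thm:C}.

Flexibility shows that, for any weight, prescribing a prefix of length $t$ leaves a proportion $O(1/t)$ of the total weight. So thin sets are negligible for all weights, however strongly these concentrate near a periodic orbit. This is enough to run the classical construction of Gibbs measures and to prove Theorem~\ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Subshifts, gluing and synchronization}\label{subsec:subshifts}

Let $\sigma$ be the left shift on $A^{\ZZ}$. A subshift is a closed set $X$ with $\sigma(X)=X$. A \emph{factor} of a word or of a sequence is a block of consecutive letters. The language $\cL(X)$ consists of the factors of the points of $X$, and $\cL_n(X)$ consists of those of length $n$. For $u\in\cL_n(X)$ we put $[u]=\{x\in X:x_0\cdots x_{n-1}=u\}$. Positions in a finite word are numbered from $1$.

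The subshift $X$ is \emph{irreducible} if for all $u,v\in\cL(X)$ there is $w$ with $uwv\in\cL(X)$. It has the \emph{gluing orbit property} if $|w|$ can be bounded independently of $u$ and $v$. A word $u\in\cL(X)$ is \emph{synchronizing} if $xu,uy\in\cL(X)$ implies $xuy\in\cL(X)$, and an irreducible subshift with such a word is \emph{synchronized}. The gluing orbit property implies synchronization; see Bertrand \cite{Ber} for constant transition times and Jung \cite{Jung} for bounded ones. By induction,
\begin{equation}\label{eq:sync}
\text{$u$ synchronizing and $uyu\in\cL(X)$}\quad\Longrightarrow\quad (uy)^nu\in\cL(X)\text{ for all }n\ge1.
\end{equation}
Hence a synchronized shift has periodic points.

A subshift is \emph{coded} if its language is the set of factors of concatenations of words from some set $\cC$. It is \emph{entropy minimal} if all its non-empty proper subshifts have smaller entropy. Finally, $X$ is \emph{bi-balanced} if there is $c>0$ such that
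\[
\#\{v\in\cL_n(X):uv\in\cL(X)\}\ge c\,\#\cL_n(X)\qquad\text{for all $u\in\cL(X)$ and $n\ge1$,}
\]
and the mirror image of this inequality also holds.

\subsection{Weights, pressure and equilibrium states}\label{subsec:weights}

Let $W$ be a weight on $X$ and let $\nu$ be an invariant probability measure. Put
\[
Z_n=\sum_{u}W(u),\qquad \chi_n(\nu)=\sum_{u}\nu[u]\log W(u),\qquad H_n(\nu)=-\sum_{u}\nu[u]\log\nu[u],
\]
where the sums run over $\cL_n(X)$. The sequences $\log(CZ_n)$, $\chi_n(\nu)+\log C$ and $H_n(\nu)$ are subadditive. Divided by $n$, they converge to limits $P(W)$, $\chi(\nu)$ and $h(\nu)$, which are finite by \eqref{eq:weight}, and
\begin{equation}\label{eq:fekete}
CZ_n\ge e^{nP(W)},\qquad \chi_n(\nu)\ge n\chi(\nu)-\log C,\qquad H_n(\nu)\ge nh(\nu).
\end{equation}
An \emph{equilibrium state} for $W$ is an invariant probability measure that maximizes $h+\chi$.

A continuous function $\varphi:X\to\mathbb R$ has the \emph{Bowen property} if there is $V\ge0$ such that, for every $n$, the sum $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ\sigma^i$ oscillates by at most $V$ on each cylinder $[u]$ with $|u|=n$. In that case $W(u)=\exp\sup_{[u]}S_{|u|}\varphi$ is a weight with $C=e^{2V}$ and $\chi(\nu)=\int\varphi\,d\nu$. Its pressure, equilibrium states and Gibbs measures are the usual ones for $\varphi$.

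\subsection{Sparse sequences}

Consider a sequence $(z^k,f_k)_{k\ge1}$, which may be infinite, finite or empty. Here $z^k\in A^{\ZZ}$ is a periodic point of least period $p_k$, and $f_k$ is a factor of $z^k$ of length $L_k$. We put $L_0=0$ and
\[
D_k=100^k(p_1+\dots+p_k).
\]
Let $a_k$ be the word $f_k$ without its last $D_k$ letters, and let $b_k$ be the word $f_k$ without its first $D_k$ letters.

\begin{definition}\label{def:sparse}
The sequence is \emph{sparse} if the following hold for every $k$:
\begin{enumerate}
\item[(S1)] $L_k\ge 100^kD_k$ and $L_k\ge 2L_{k-1}$;
\item[(S2)] for each $j<k$, no occurrence of $a_j$ in $f_k$ ends at one of the last $2D_j$ positions of $f_k$, and no occurrence of $b_j$ in $f_k$ starts at one of the first $2D_j$ positions of $f_k$.
\end{enumerate}
A word or a sequence is \emph{admissible} if no $f_k$ occurs in it.
\end{definition}

These conditions are unchanged when all words are reversed. So whenever a statement holds for all sparse sequences, its mirror image holds as well.

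\section{Subshifts without synchronizing words}\label{sec:examples}

In this section we deduce Theorems~\ref{thm:A} and~\ref{thm:B} and the corollaries from Theorems~\ref{thm:C} and~\ref{thm:D}.

\subsection{Removing one periodic orbit}

\begin{lemma}\label{lem:extend}
Let $(z^j,f_j)_{j<k}$ be a sparse sequence and let $z$ be an admissible periodic point. There are arbitrarily long factors $f$ of $z$ such that the sequence remains sparse when $(z^k,f_k)=(z,f)$ is appended.
\end{lemma}

\begin{proof}
Fix $j<k$, and let $E_j\subset\ZZ$ be the set of positions at which an occurrence of $a_j$ in $z$ ends. We claim that
\begin{equation}\label{eq:cluster}
i,i'\in E_j\ \text{ and }\ 0\le i'-i\le L_j-D_j-p_j\quad\Longrightarrow\quad i'-i<D_j.
\end{equation}
Indeed, the two occurrences overlap in at least $p_j$ letters. Their union therefore has period $p_j$, begins with $a_j$, and has length $L_j-D_j+i'-i$. If $i'-i\ge D_j$ it begins with $f_j$, which is impossible because $z$ is admissible.

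Call $e\in\ZZ$ \emph{$j$-bad} if $E_j$ meets $(e-2D_j,e]$. Let $e$ range over $\lceil L_j/2\rceil$ consecutive integers. The elements of $E_j$ that can make one of them $j$-bad differ by at most $L_j/2+2D_j$, which is less than $L_j-D_j-p_j$ by (S1). By \eqref{eq:cluster} they differ by less than $D_j$. Hence at most $3D_j$ of these integers are $j$-bad, and the $j$-bad integers have upper density at most $6D_j/L_j\le 6\cdot100^{-j}$.

These bounds add up to less than $1$, so some $e$ is not $j$-bad for any $j<k$. In the same way there is $s\in\ZZ$ such that, for each $j<k$, no occurrence of $b_j$ in $z$ starts in $[s,s+2D_j)$. We may add any multiple of the period of $z$ to $e$. The factor $f=z_s\cdots z_e$ satisfies (S2). It satisfies (S1) when $e$ is large, since $D_k$ does not depend on $f$.
\end{proof}

\subsection{Prescribing the periodic points}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
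Put $q=\#A$ and fix $\lambda\in(1,q)$ with $\log\lambda>\log q-\vep$. List the periodic points of $A^{\ZZ}\setminus Y$. We build a sparse sequence by going through this list. If the current point $z$ contains a word that has already been forbidden, we skip it. Otherwise we use Lemma~\ref{lem:extend} to append a pair $(z,f_k)$, with $f_k$ so long that
\[
f_k\notin\cL(Y)\qquad\text{and}\qquad \lambda^{1-L_k}\le2^{-k}(q-\lambda).
\]
The first requirement can be met because some factor of $z$ is not in $\cL(Y)$, and all long factors of $z$ contain it.

Let $X$ be the resulting subshift. It contains $Y$ and has no periodic point outside $Y$. By Theorems~\ref{thm:C} and~\ref{thm:D} it has the full Gibbs property.

For the entropy we use a well-known counting argument (compare \cite{Pav}). By Theorem~\ref{thm:C}, $N_n=\#\cL_n(X)$ is the number of admissible words of length $n$. If such a word followed by a letter is not admissible, then it consists of an admissible word followed by some $f_k$. Assuming that $N_{j+1}\ge\lambda N_j$ for all $0\le j<n$, we get
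\[
N_{n+1}\ge qN_n-\sum_{k:\,L_k\le n+1}N_{n+1-L_k}\ge\Big(q-\sum_k\lambda^{1-L_k}\Big)N_n\ge\lambda N_n .
\]
By induction $\htop(X)\ge\log\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Apply Theorem~\ref{thm:A} with $A=\{0,1\}$ and $Y=\emptyset$. Taking $W\equiv1$, we see that $X$ has a unique measure of maximal entropy $\mu$, and that $\mu$ satisfies \eqref{eq:gibbs0}. Summing \eqref{eq:gibbs0} over $\cL_n(X)$ gives $\#\cL_n(X)\le Ke^{nh}$. Summing it over the extensions of a word $u$ shows that $u$ has at least $K^{-2}e^{nh}$ extensions by $n$ letters on either side. So $X$ is bi-balanced.

A proper subshift with the same entropy would carry a measure of maximal entropy without full support. Hence $X$ is entropy minimal. The last assertions hold because synchronization, and therefore the gluing orbit property, produces periodic points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
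Apply Theorem~\ref{thm:A} with $A=\{0,\dots,b-1\}$ and $Y=\emptyset$. Let $\Lambda$ be the image of $X$ under $x\mapsto\sum_{i\ge0}x_ib^{-i-1}$. A point of $X$ with an eventually periodic right half would have a periodic point in its orbit closure, so $\Lambda$ contains no rational point.

By \eqref{eq:gibbs0}, the image of $\mu$ gives mass comparable to $b^{-ns}$ to every $b$-adic interval of length $b^{-n}$ that meets $\Lambda$, where $s=\htop(X)/\log b$. If $b^{-n}<r\le b^{1-n}$, a ball of radius $r$ centered in $\Lambda$ contains one such interval and meets at most $2b+1$ of them.
\end{proof}

\subsection{A coded example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
List all non-empty words over $\{0,1\}$. We go through the list while maintaining a finite sparse sequence $(z^j,f_j)_{j\le k}$ and a finite set of words $\cC$ such that:
\begin{enumerate}
\item[(i)] each $f_j$ contains both letters;
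\item[(ii)] $0\in\cC$, and every word of $\cC$ begins with $0$;
\item[(iii)] all concatenations of words of $\cC$ are admissible.
\end{enumerate}
At the start the sequence is empty and $\cC=\{0\}$.

Let $u$ be the current word. If it is not admissible we skip it. Otherwise let $X_k$ be the shift of finite type defined by $f_1,\dots,f_k$. By Theorems~\ref{thm:C} and~\ref{thm:D}, $X_k$ is mixing and its language consists of all admissible words. By (i) this includes all powers of $0$ and of $1$. We perform two steps.

First, take $N>L_k$ and an admissible word $\gamma$ that contains $u$ and begins and ends with $0^N$. Add $\gamma$ to $\cC$. To check (iii), suppose that some $f_j$ occurs in a concatenation. This occurrence is not inside a copy of $\gamma$, so it meets each copy only in its first or last $N$ letters. It thus survives when all copies of $\gamma$ are replaced by $0^{|\gamma|}$, which contradicts (iii) for the previous set $\cC$.

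Second, take $N'$ larger than the lengths of all words of $\cC$. Since $X_k$ is a mixing shift of finite type, it has a periodic point $z$ containing both $u$ and $01^{N'}$. Up to a shift, $z$ is the periodic repetition of a word $uy$. By Lemma~\ref{lem:extend} we can append a pair $(z,f_{k+1})$ such that $f_{k+1}$ contains $01^{N'}$ and $L_{k+1}>|uyu|$. Property (i) persists. So does (iii), because by (ii) no concatenation contains $1^{N'}$.

Let $X$ be defined by all the words $f_j$ so obtained, and let $\cC$ now be the union of the finite sets. Then $X$ has the full Gibbs property. By (iii) and Theorem~\ref{thm:C}, all concatenations of words of $\cC$ lie in $\cL(X)$. Conversely, a non-empty word $u\in\cL(X)$ was not skipped, so it is a factor of a word of $\cC$. Thus $X$ is coded.

For this word $u$, consider the word $uyu$ from the second step. It avoids $f_1,\dots,f_k$ because it is a factor of $z\in X_k$, and it is shorter than all later forbidden words. So $uyu\in\cL(X)$. But $(uy)^nu$ contains $f_{k+1}$ for large $n$, and \eqref{eq:sync} shows that $u$ is not synchronizing. Neither is the empty word, since otherwise all words would be.
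\end{proof}

\section{Gluing in the presence of sparse forbidden words}\label{sec:gluing}

Here we prove Theorem~\ref{thm:C}. A sparse sequence is fixed throughout the section.

\subsection{Almost complete forbidden words}

An index $k$ is \emph{right-critical} for a word $u$ if, for some $1\le t\le D_k$, the word $u$ ends with the first $L_k-t$ letters of $f_k$. We denote the least such $t$ by $t_k(u)$. \emph{Left-critical} indices are defined by the mirror image. By (S1), a word has only finitely many critical indices.

\begin{lemma}\label{lem:separation}
If $j<k$ are both right-critical for $u$, then $t_k(u)>D_j$.
\end{lemma}

\begin{proof}
Write $t_j=t_j(u)$ and $t_k=t_k(u)$. By (S1) we have $L_k-t_k\ge L_k/2\ge L_j$. Hence the first $L_j-t_j$ letters of $f_j$ occur in $f_k$, ending at position $L_k-t_k$. It follows that an occurrence of $a_j$ in $f_k$ ends at position $L_k-t_k-(D_j-t_j)$. By (S2) this position is at most $L_k-2D_j$, which gives $t_k\ge D_j+t_j$.
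\end{proof}

\subsection{Construction of the bridges}

\begin{proposition}\label{prop:glue}
For $m\ge1$ put $g=4m-1$ and
\[
\vep_m=4\cdot100^{-m}+2\sum_{k:\,6p_k>g}100^{-k}.
\]
For every admissible word $u$ there is an $\vep_m$-thin set $\cP(u)$ with the following property. If $v$ is admissible and has no prefix in $\cP(u)$, then $uwv$ is admissible for some $w\in A^g$.
\end{proposition}

\begin{proof}
Let $k_1<\dots<k_r$ be the right-critical indices of $u$. Lemma~\ref{lem:separation} gives
\begin{equation}\label{eq:deadline}
t_{k_i}(u)\ge100^{i-1}\ge 2i-1\qquad(1\le i\le r).
\end{equation}
Let $c^i=c^i_1c^i_2\cdots$ be the infinite repetition of the last $p_{k_i}$ letters of $u$. We let $\cP(u)$ consist of:
\begin{enumerate}
\item[(P1)] for each $m<i\le r$, the factor of $c^i$ of length $100^{i-1}/2$ that starts at position $g+1$;
\item[(P2)] for each $k$ with $6p_k>g$, all factors of $z^k$ of length $D_k/2$.
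\end{enumerate}
For a given $k$ there are at most $p_k$ words in (P2), and $p_k/D_k\le100^{-k}$. So $\cP(u)$ is $\vep_m$-thin.

Given $v$, we define $w=w_1\cdots w_g$ as follows. On the even positions we write a cube-free word, for instance a prefix of the Thue--Morse sequence on two letters of $A$ (see \cite[Chapter~2]{Lot}). On the odd positions $1,3,\dots,2m-1$ we choose letters such that
\begin{equation}\label{eq:deviate}
w_{2i-1}\ne c^i_{2i-1}\qquad\text{for }1\le i\le\min\{m,r\}.
\end{equation}
On the other odd positions $g,g-2,\dots,2m+1$ we apply the mirror image of this rule to the left-critical indices of $v$. We record two facts about an occurrence of $f_k$ in $uwv$.

\smallskip
\noindent\emph{Claim 1. It meets $w$ in fewer than $6p_k$ positions.}

Otherwise it covers $3p_k$ consecutive even positions of $w$. As $2p_k$ is a period of $f_k$, the letters in these positions form a cube.

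\smallskip
\noindent\emph{Claim 2. Suppose that it starts in $u$ and has exactly $t$ letters to the right of $u$, where $1\le t\le D_k$. Then $k=k_i$ for some $i>m$, these letters are $c^i_1\cdots c^i_t$, and $t\ge100^{i-1}>2g$.}

The index $k$ is right-critical for $u$, so $k=k_i$ for some $i$, and $t\ge100^{i-1}\ge2i-1$ by \eqref{eq:deadline}. At least $p_k$ letters of the occurrence lie in $u$, so the other letters are $c^i_1\cdots c^i_t$. Now \eqref{eq:deviate} excludes $i\le m$. Finally $100^{i-1}\ge100^m>2g$.

\smallskip
Assume that some $f_k$ occurs in $uwv$. The occurrence is not inside $u$ or $v$, and by Claim~1 it is not inside $w$. If it started in $u$ and ended in $w$, it would have $t<6p_k\le D_k$ letters in $w$, and Claim~2 would give $t>2g$, which is absurd. By the mirror argument it does not start in $w$ and end in $v$.

So the occurrence starts in $u$ and ends in $v$, and Claim~1 gives $g<6p_k$. Let $t$ be the number of its letters to the right of $u$; the last $t-g$ of them form a prefix of $v$. If $t\le D_k$, then $t-g\ge100^{i-1}/2$ by Claim~2, and $v$ has a prefix of type (P1). If $t>D_k$, then $t-g>D_k-6p_k\ge D_k/2$, and $v$ has a prefix of type (P2). Both are excluded by hypothesis, so $uwv$ is admissible.
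\end{proof}

\subsection{Changing one letter}

\begin{proposition}\label{prop:flex}
Let $v$ be admissible and let $10\le t\le|v|$. For at least $t/2$ positions $i\le t$, every change of the letter $v_i$ gives an admissible word.
\end{proposition}

\begin{proof}
Say that $i$ is \emph{$k$-blocked} if it lies in an interval $I\subset[1,|v|]$ of $L_k$ positions on which $v$ differs from $f_k$ exactly at $i$. A position that is not $k$-blocked for any $k$ can be changed freely.

We first count the $k$-blocked positions for a fixed $k$. The interval $I$ contains at least $\lfloor L_k/2\rfloor$ positions to the right of $i$, or at least that many to the left of $i$. Suppose that $i<i'$ are both of the first kind, with intervals $I$ and $I'$, and that $i'-i\le L_k/4$. Then $[i',i'+p_k]\subset I\cap I'$. Extend the copies of $f_k$ placed on $I$ and $I'$ to sequences $\zeta$ and $\zeta'$ of period $p_k$. Both agree with $v$ on $(i',i'+p_k]$, so $\zeta=\zeta'$. But $\zeta_{i'}=v_{i'}\ne\zeta'_{i'}$, a contradiction. The second kind is symmetric. Therefore $[1,t]$ contains at most $2(4t/L_k+1)$ positions that are $k$-blocked.

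Next we count the indices $k$ that block some position in $[1,t]$. There are at most $\log_{100}t$ indices with $D_k<t$. Suppose that $D_k\ge t$ and that $k$ blocks a position in $[1,t]$. Then $v_{t+1}\cdots v_{|v|}$ begins with the word obtained from $f_k$ by deleting its first $s$ letters, for some $1\le s\le t$. So $k$ is left-critical for $v_{t+1}\cdots v_{|v|}$. If there were two such indices $j<k$, the mirror image of Lemma~\ref{lem:separation} would give $t>D_j\ge t$. Hence there is at most one.

Since $L_k\ge10^{4k}$, the number of blocked positions in $[1,t]$ is at most
\[
8t\sum_k\frac1{L_k}+2(\log_{100}t+1)\le\frac t{1000}+\log_{10}t+2\le\frac t2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:glue}, with $v$ empty, shows that every admissible word can be extended to the right. By the mirror image it can be extended to the left. Hence $X$ is non-empty and $\cL(X)$ is the set of admissible words. Each index $k$ is absent from the sum defining $\vep_m$ once $m$ is large, so $\vep_m\to0$. The two required properties are now Propositions~\ref{prop:glue} and~\ref{prop:flex} and their mirror images.
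\end{proof}

\section{From gluing to Gibbs measures}\label{sec:gibbs}

This section contains the proof of Theorem~\ref{thm:D}. Let $X$ be a non-empty flexible subshift that glues outside thin sets, and let $W$ be a weight on $X$. We abbreviate $\cL=\cL(X)$ and $\cL_n=\cL_n(X)$. Replacing $W(u)$ by $W(u)e^{-|u|P(W)}$, we may assume that $P(W)=0$. By \eqref{eq:weight}, if two words of $\cL_n$ differ in one letter then the ratio of their weights is at most
\[
M=C^4\max_{a,b\in\cL_1}W(a)/W(b).
\]

\subsection{Thin sets have small weight}

\begin{lemma}\label{lem:thin}
Let $\cP$ be $\vep$-thin, with $\vep\le1/10$. For every $n$, the words of $\cL_n$ with a prefix in $\cP$ have total weight at most $2M\vep Z_n$.
\end{lemma}

\begin{proof}
Let $y\in\cP$ have length $t\le n$, and note that $t\ge10$. Let $S$ be the set of words of $\cL_n$ that begin with $y$. By flexibility, each $v\in S$ gives at least $t/2$ words of $\cL_n$ by a change of one of its first $t$ letters. Each of these has weight at least $W(v)/M$, and determines $v$, since we can restore the prefix $y$. Thus
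\[
\frac t{2M}\sum_{v\in S}W(v)\le Z_n .
\]
It remains to sum over $y\in\cP$.
\end{proof}

\begin{lemma}\label{lem:follow}
There is $c>0$ such that, for all $u\in\cL$ and $n\ge0$,
\[
\sum_{x\in\cL_n:\ ux\in\cL}W(x)\ge cZ_n\qquad\text{and}\qquad\sum_{x\in\cL_n:\ xu\in\cL}W(x)\ge cZ_n .
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first sum. Let $g$ and $\cP(u)$ be given by Definition~\ref{def:thin} for $\vep=1/(10M)$. The sum is never empty, which takes care of the finitely many $n<g$.

Let $n\ge g$. By Lemma~\ref{lem:thin}, the words $v\in\cL_{n-g}$ with no prefix in $\cP(u)$ have total weight at least $Z_{n-g}/2$. Each of them gives a different term $x=wv$ of the sum. Writing $\omega=\min_{\cL_g}W$, we conclude that the sum is at least
\[
\frac{\omega}{2C}\,Z_{n-g}\ge\frac{\omega}{2C^2Z_g}\,Z_n .\qedhere
\]
\end{proof}

\subsection{Construction of a Gibbs measure}

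With Lemma~\ref{lem:follow} in place of specification, we can follow the usual scheme \cite{Bow,BG,Kim}.

\begin{proposition}\label{prop:gibbs}
There is an invariant Gibbs measure $\mu$ for $W$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:follow} gives $Z_{m+n}\ge (c/C)Z_mZ_n$. So $\log(cZ_n/C)$ is superadditive, and is therefore at most $nP(W)=0$. Together with \eqref{eq:fekete} this gives
\begin{equation}\label{eq:Z}
C^{-1}\le Z_n\le C/c\qquad\text{for all }n.
\end{equation}
For $u\in\cL$ and $i,j\ge0$, let $T_{i,j}(u)$ be the total weight of the words $xuy\in\cL$ with $|x|=i$ and $|y|=j$. Applying Lemma~\ref{lem:follow} first to $u$ and then to each word $uy$, we get
\[
(c/C)^2Z_iZ_jW(u)\le T_{i,j}(u)\le C^2Z_iZ_jW(u).
\]
Choose a point $x^v\in[v]$ for each $v\in\cL$, and put $\nu_N=Z_N^{-1}\sum_{v\in\cL_N}W(v)\delta_{x^v}$. For $0\le i\le N-|u|$ we have
\[
\nu_N(\sigma^{-i}[u])=T_{i,N-|u|-i}(u)/Z_N.
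\]
By \eqref{eq:Z} this lies between $K^{-1}W(u)$ and $KW(u)$, with $K$ independent of $u$, $i$ and $N$. Let $\mu$ be a weak$^*$ limit point of $\frac1N\sum_{i=0}^{N-1}\sigma^i_*\nu_N$. It is invariant, and it satisfies \eqref{eq:gibbs} because cylinders are open and closed.
\end{proof}

\subsection{The Bernoulli property}

Let $\cF_n^+$ and $\cF_n^-$ be the $\sigma$-algebras generated by $(x_i)_{i\ge n}$ and by $(x_i)_{i<-n}$, respectively. At this point we need sets that are arbitrarily thin.

\begin{lemma}\label{lem:tail}
The $\sigma$-algebras $\bigcap_n\cF^+_n$ and $\bigcap_n\cF^-_n$ are $\mu$-trivial.
\end{lemma}

\begin{proof}
By symmetry we only consider the first one. Fix $\vep\le1/10$, and let $g$ and $\cP(u)$ be given by Definition~\ref{def:thin}. Let $u\in\cL_n$ and $N\ge1$. By Lemma~\ref{lem:thin}, \eqref{eq:gibbs} and \eqref{eq:Z}, the cylinders of the words $v\in\cL_N$ with a prefix in $\cP(u)$ have total measure at most $K_1\vep$, where $K_1=2MKC/c$. For every other $v\in\cL_N$ there is $w\in\cL_g$ with $uwv\in\cL$, and then
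\[
\mu[uwv]\ge c_\vep\,\mu[u]\,\mu[v],\qquad\text{where } c_\vep=K^{-3}C^{-2}\min_{\cL_g}W .
\]
Consequently
\begin{equation}\label{eq:mix}
\mu\big([u]\cap\sigma^{-n-g}B\big)\ge c_\vep\,\mu[u]\,\big(\mu(B)-K_1\vep\big)
\end{equation}
whenever $B$ is a union of cylinders of length $N$. By approximation, \eqref{eq:mix} holds for all $B\in\cF_0^+$.

Let $E\in\bigcap_n\cF_n^+$ have positive measure, and choose $\vep$ with $K_1\vep\le\mu(E)/2$. Taking $B=\sigma^{n+g}E$ in \eqref{eq:mix}, we get
\[
\mu(E\cap[u])\ge \tfrac12c_\vep\,\mu(E)\,\mu[u]\qquad\text{for every }u\in\cL.
\]
By the martingale convergence theorem, the conditional probabilities of $E$ given $x_0,\dots,x_{n-1}$ converge almost everywhere to the indicator of $E$. They are bounded away from zero, so $\mu(E)=1$.
\end{proof}

The passage from a bounded density and trivial tails to the weak Bernoulli property goes back to Ledrappier \cite{Led}. We include the short argument.

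\begin{proposition}\label{prop:bernoulli}
The system $(X,\sigma,\mu)$ is isomorphic to a Bernoulli shift.
\end{proposition}

\begin{proof}
Let $\mu^-$ and $\mu^+$ be the laws of $(x_i)_{i<0}$ and $(x_i)_{i\ge0}$. Since $\mu[uv]\le CK^3\mu[u]\mu[v]$, the measure $\mu$ has a bounded density $\rho$ with respect to $\mu^-\otimes\mu^+$. Let $Q^\pm_n$ be the conditional expectation onto $\cF_n^\pm$ in $L^2(\mu^\pm)$. The joint law of $(x_i)_{i<-n}$ and $(x_i)_{i\ge n}$ has density $(Q_n^-\otimes Q_n^+)\rho$ with respect to the product of its marginals.

By Lemma~\ref{lem:tail}, the operators $Q_n^\pm$ converge strongly to the projections onto the constants. Hence $(Q_n^-\otimes Q_n^+)\rho\to1$ in $L^2$, and the total variation distance between the joint law and the product tends to zero. This says that the generating partition given by $x_0$ is weak Bernoulli. By the theorem of Friedman and Ornstein \cite{FO}, a system with a weak Bernoulli generator is isomorphic to a Bernoulli shift.
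\end{proof}

\subsection{Uniqueness of the equilibrium state}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Propositions~\ref{prop:gibbs} and~\ref{prop:bernoulli}, it remains to show that $\mu$ is the only equilibrium state. This is a form of Bowen's argument \cite{Bow}. For an invariant probability measure $\nu$, put
\[
R_n(\nu)=\sum_{u\in\cL_n}\nu[u]\log\frac{\nu[u]}{\mu[u]}\ge0 .
\]
By \eqref{eq:gibbs} we have $|R_n(\nu)+H_n(\nu)+\chi_n(\nu)|\le\log K$. Dividing by $n$ shows that $h(\nu)+\chi(\nu)\le0$, with equality for $\nu=\mu$. So $\mu$ is an equilibrium state.

Let $\nu$ be any equilibrium state. Then \eqref{eq:fekete} gives $R_n(\nu)\le\log(CK)$ for all $n$. By the log-sum inequality, every non-empty finite union $B$ of cylinders satisfies
\begin{equation}\label{eq:logsum}
\nu(B)\log\frac1{\mu(B)}\le\log(2CK).
\end{equation}
Suppose that $|\nu[u]-\mu[u]|=2\delta>0$ for some $u\in\cL$, and let
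\[
B_n=\Big\{x\in X:\ \Big|\frac1n\sum_{i=0}^{n-1}1_{[u]}(\sigma^ix)-\mu[u]\Big|>\delta\Big\}.
\]
Integrating the average with respect to $\nu$ gives $\nu(B_n)\ge\delta$. On the other hand $\mu(B_n)\to0$, because $\mu$ is ergodic. This contradicts \eqref{eq:logsum}, and therefore $\nu=\mu$.
\end{proof}

\section{Final comments and questions}\label{sec:questions}

Under specification, periodic orbits determine the entropy and the equilibrium states. Theorem~\ref{thm:A} shows that the Gibbs property does not account for this. For instance, if $Y$ is a proper shift of finite type in $A^{\ZZ}$ and $\vep$ is small, then $X$ has the rational zeta function of $Y$ but larger entropy. Its periodic orbits grow at a rate below $\htop(X)$, and none of its Gibbs measures is a limit of averages of periodic measures.

Our proof of the Bernoulli property gives no rate of mixing, and Lemma~\ref{lem:thin} uses only changes of a single letter. It would be interesting to know whether the equilibrium states of H\"older potentials on these subshifts have exponential decay of correlations.

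Finally, the hypotheses of Theorem~\ref{thm:D} are sufficient conditions, and we do not claim that they are necessary. Is there a gluing property, stated without reference to potentials, that characterizes the subshifts on which every H\"older potential has a Gibbs measure?

\end{document}
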